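\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NC}{\mathrm{NC}}
\newcommand{\tri}{\mathrel{\triangleleft}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\pair}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\bf ON THE REALIZABILITY OF PASSABLE GAMES IN HEX}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 20pt

\centerline{\bf Abstract}

\noindent
By the fundamental theorem of monotone games, every passable game is
equivalent to a monotone game, and it is known that a finite passable
game can even be realized by a monotone set coloring game. We show that
it can be realized by a connection game. Every finite passable game
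over the poset of 3-terminal outcomes is the value of a Hex position.
For any number of terminals, every finite passable game is the value of
a position in a planar connection game, and of a vertex Shannon game.
This answers three questions of Selinger. The results follow from a
necessary and sufficient condition for realizability by planar
positions with cells of bounded degree. We also show that Hex contexts
distinguish any two $n$-terminal positions of different value.

\section{Introduction}

In the game of Hex, Black and White take turns placing stones on a grid
of hexagons, and each tries to join two opposite sides of the board.
Suppose that a part of the board is enclosed by $n$ black and $n$ white
groups of stones. When this part has been filled, the rest of the game
only needs to know which of the $n$ black groups, called
\emph{terminals}, have been joined. The possible outcomes are thus the
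non-crossing partitions of the terminals, and they form a poset
$\NC_n$. For $n=3$ there are five outcomes: all terminals are joined,
none are, or exactly one of the three pairs is.

Selinger \cite{S} developed a combinatorial game theory for this
situation. Every position is a \emph{monotone} game over its outcome
poset, meaning that no move harms the player who makes it. The
canonical form of a monotone game need only be \emph{passable}, meaning
that nobody would gain by passing. His fundamental theorem
\cite[Theorem~6.5]{S} says that, over a poset with top and bottom,
every passable game is equivalent to a monotone game. Demer, Selinger,
and Wang \cite{DSW} strengthened this for finite games: the monotone
game can be taken to be a set coloring game. However, their payoff
function is an arbitrary monotone function, and need not have anything
to do with connections. Selinger \cite[Sections~11.2 and~13]{S} asked
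whether every passable value can be realized by a vertex Shannon game,
whether it can be realized by a planar connection game, and whether, in
the case of three terminals, it can be realized in Hex. To our
knowledge, all three questions have remained open.

In this paper, we answer them positively. Call the number of black
wires attached to a cell its \emph{degree}, so that Hex is the case of
degree~3. We prove that for $d\geq 3$, all finite passable games over
$\NC_n$ are values of planar positions of degree $d$ if and only if
$d\geq n$. In particular, \emph{the values of 3-terminal Hex positions
are exactly the values of finite passable games}. This is a consequence
of a realization theorem that holds for all $n$ and all $d\geq 3$. It
says that a set coloring game can be realized in the plane as soon as
each \emph{pair} of its colorings can be realized, with a drawing that
may depend on the pair. It also strengthens the fundamental theorem
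over an arbitrary poset of atoms: whenever all finite passable games
are equivalent to monotone games, they are equivalent to Hex positions
with suitably labelled outcomes.

The idea of the proof is to let the players finish a given set coloring
game and then argue about its result. Black claims a coloring, White
claims another, and the terminals are wired to the cells in dispute.
This requires positions in which a player selects one of many wirings,
at a prescribed stage of the game and without any effect on the earlier
play. The main work is to build such positions in the plane from cells
of degree~3.

\subsection{Related Work}

The two results about games on which we rely are the theorem of
\cite{DSW} and the copy-cat characterization of the order from
\cite{S}. The obstruction for $d<n$ is also due to Selinger
\cite[Proposition~11.2]{S}, who gave it for $d=3$ and $n=4$.

The closest earlier work on Hex itself is by Demer and Selinger
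\cite{DS}. They showed that Hex positions are the same as planar
Shannon games of degree~3, built a database of realizable 3-terminal
values, and proved that there are infinitely many such values by
constructing \emph{superswitches}. We take from them the idea of a
switch whose owner can postpone setting it, and of lengthening the
delay by chaining. Lemma~\ref{lem-switch} is a version of this idea,
which we prove from scratch in the form that we need.

Gadgets that remove crossings are familiar from complexity theory, for
example from the work of Lichtenstein \cite{L} on satisfiability and of
Reisch \cite{R} on Hex. There, only satisfiability or the winner of the
whole game has to be preserved. The pass circuit in
Lemma~\ref{lem-crossing} was suggested by the way in which Pilz
\cite{P} carries a truth value across a path of clauses.

\subsection{Contents}

In Section~\ref{sec-background}, we recall the necessary game theory
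and define planar regions. In Section~\ref{sec-main}, we state the
realization theorem and derive its consequences. In
Section~\ref{sec-choices}, we show that any choice among wirings can be
implemented in Hex, and in Section~\ref{sec-proof}, we use this to
prove the realization theorem. In Section~\ref{sec-contexts}, we apply
the same method to the equivalence of Hex positions.
Section~\ref{sec-conclusion} describes what remains open.

\section{Games and Regions}\label{sec-background}

\subsection{Passable Games and Set Coloring Games}

We follow \cite{S}. A \emph{game} over a poset $A$ is either an atom
$a\in A$, which has no options, or $\{L\mid R\}$, where $L$ and $R$ are
non-empty sets of previously defined games. Black is the left player.
The relations $\leq$ and $\tri$ are defined recursively:
\begin{itemize}
\item $G\leq H$ if all $G^L\tri H$, all $G\tri H^R$, and, in case $G$
  or $H$ is an atom, $G\tri H$.
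\item $G\tri H$ if some $G^R\leq H$, or some $G\leq H^L$, or $G$ and
  $H$ are atoms with $G\leq H$ in $A$.
\end{itemize}
The relation $\leq$ is a preorder, and $G\tri H\leq K$ implies
$G\tri K$. Games are \emph{equivalent}, or have the same \emph{value},
if $G\leq H\leq G$. A game is \emph{monotone} if each of its positions
$H$ satisfies $H^R\leq H\leq H^L$ for all options, \emph{passable} if
each position satisfies $H\tri H$, and \emph{finite} if it has finitely
many positions.

A \emph{monotone set coloring game} over $A$ is a finite set $X$ of
cells with a monotone map $\pi:2^X\to A$. A move colors an empty cell
with the mover's color, and the final outcome is $\pi(x)$, where $x$ is
the set of black cells. This defines a finite game $\sem{\pi}$ over
$A$, which is monotone and hence passable.

\begin{theorem}[Demer, Selinger, and Wang \cite{DSW}]\label{thm-dsw}
If $A$ has top and bottom elements, every finite passable game over $A$
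is equivalent to a monotone set coloring game.
\end{theorem}

When $A=\{0,1\}$, we call $\pi$ a \emph{winning condition}, and Black
wins if the outcome is $1$. Two such games have \emph{the same winner}
if, for each choice of the starting player, the same player has a
winning strategy in both. An additional stone never hurts its owner.
As usual, a player therefore moves arbitrarily when a strategy
prescribes no move, or a cell that the player already owns. In
particular, given disjoint pairs of cells, each of which is empty or
already contains one of her stones, a player can secure one cell of
each pair, regardless of who starts.

The following is the case of set coloring games in
\cite[Lemma~8.9 and Section~9.1]{S}.

\begin{lemma}[Copy-cat lemma]\label{lem-copycat}
Let $(X,\pi)$ and $(X',\pi')$ be monotone set coloring games over $A$.
Consider play on the disjoint union of $X$ and $X'$, and let $x$ and
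$x'$ be the final sets of black cells. The following are equivalent:
\begin{enumerate}
\item[(a)] $\sem{\pi}\leq\sem{\pi'}$.
\item[(b)] Black, moving second, can ensure
  $\pi(X\setminus x)\leq\pi'(x')$.
\item[(c)] White, moving second, can ensure
  $\pi(x)\leq\pi'(X'\setminus x')$.
\end{enumerate}
\end{lemma}

We also use that the order is respected by contexts
\cite[Proposition~9.3]{S}: if $G\leq H$ are passable, and each is
played alongside the same passable game under the same monotone winning
condition, then a win for Black with $G$ implies a win for Black with
$H$, for either starting player.

\subsection{Regions}\label{ssec-regions}

All drawings in this paper are piecewise linear.

\begin{definition}[Region]
A \emph{region} consists of a closed disc, finitely many disjoint
closed discs in its interior, called \emph{cells}, and a black and
white coloring of the remainder. The two colors are separated by
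finitely many disjoint simple curves, and both colors occur on the
outer boundary and on the boundary of each cell. The black arcs of the
outer boundary are the \emph{terminals}, and the black arcs around a
cell are its \emph{ports}. Both are numbered clockwise. The
\emph{degree} of a cell is its number of ports. A region \emph{has
degree $d$} if all of its cells have degree at most $d$.
\end{definition}

These pictures are the shaded planar tangles of Jones \cite{J}. We
usually describe them by drawing thin black wires on a white
background. A port to which no wire is attached is a dead end.

Let $\NC_n$ be the poset of non-crossing partitions of
$\{1,\ldots,n\}$, with finer partitions being smaller. Its least and
greatest elements are $\bot$ and $\top$, and $\pair{ij}$ denotes the
partition whose only non-singleton block is $\{i,j\}$. Let $P$ be an
$n$-terminal region. If we paint a set $x$ of its cells black and the
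other cells white, the black components partition the terminals. This
partition is the \emph{outcome} $P(x)\in\NC_n$. Thus $P$ is a monotone
set coloring game over $\NC_n$. We write $|P|$ for the number of cells,
and $P^\bullet$ and $P^\circ$ for the outcomes when all cells are black
and when all are white. Every element of $\NC_n$ is the outcome of a
region without cells.

By cutting its black and white parts into tiles, any region becomes a
position in a planar connection game in the sense of
\cite[Section~3]{S}. Regions of degree~3 are the same as Hex positions
\cite[Section~2.2]{DS}. In one direction, we draw the region on a fine
hexagonal grid, so that each cell is one empty hexagon whose wires
leave through alternate sides, and fill everything else with stones. In
the other direction, we insert black and white tiles between the
hexagons, so that each hexagon meets three of each. These two
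constructions are stated in \cite{DS} for two terminals, and they apply
unchanged to any number. We therefore call a region of degree~3 a
\emph{Hex position}.

We use two operations on regions. The first is \emph{substitution}: a
$k$-terminal region can be put in the place of a cell of degree $k$.
The overall outcome depends only on the outcome of the inserted region,
and does so monotonically. If a region $T$ has $m$ cells, we write
$T[\sigma_1,\ldots,\sigma_m]$ for its outcome when they are filled by
regions with outcomes $\sigma_1,\ldots,\sigma_m$. Painting a cell black
or white amounts to filling it with $\top$ or $\bot$.

The second is \emph{color reversal}, which preserves degrees. In a
fully painted region, two white boundary arcs are connected if and only
if no black component separates them. Hence the white partition is
obtained from the black one by an order-reversing bijection of $\NC_n$,
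the Kreweras complement \cite{K}.

\section{The Realization Theorem}\label{sec-main}

It is useful to allow outcomes to be labelled by a monotone map
$\varphi:\NC_n\to A$. An $n$-terminal region $P$ then gives a monotone
set coloring game $\varphi\circ P$ over $A$.

\begin{definition}[Admissible game]
Let $\varphi:\NC_n\to A$ be monotone. A monotone set coloring game
$(X,\pi)$ over $A$ is \emph{$d$-admissible} for $\varphi$ if for all
$x,y\subseteq X$, there is an $n$-terminal region $T$ of degree $d$
such that
\[
 |T|\leq|x\setminus y|,\qquad
 \pi(x)\leq\varphi(T^\bullet),\qquad
 \varphi(T^\circ)\leq\pi(y).
\]
\end{definition}

The regions belonging to different pairs $x,y$ need not be related in
any way.

\begin{theorem}[Realization theorem]\label{thm-main}
Let $d\geq 3$, and let $\varphi:\NC_n\to A$ be monotone. A game over
$A$ is equivalent to $\sem{\varphi\circ P}$ for some $n$-terminal
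region $P$ of degree $d$ if and only if it is equivalent to a monotone
set coloring game that is $d$-admissible for $\varphi$.
\end{theorem}

We prove the theorem in Sections~\ref{sec-choices}
and~\ref{sec-proof}. First we derive its consequences.

\begin{lemma}\label{lem-one-cell}
Let $d\geq 3$, and let $\varphi:\NC_n\to A$ be monotone and surjective.
Suppose that some region $T$ of degree $d$ with one cell satisfies
$\varphi(T^\bullet)=\top$ and $\varphi(T^\circ)=\bot$. Then every
finite passable game over $A$ is equivalent to $\sem{\varphi\circ P}$
for some region $P$ of degree $d$.
\end{lemma}

\begin{proof}
By Theorems~\ref{thm-dsw} and~\ref{thm-main}, it suffices to show that
every monotone set coloring game $(X,\pi)$ over $A$ is $d$-admissible.
If $x\not\subseteq y$, use $T$. If $x\subseteq y$, use a region without
cells whose outcome lies in $\varphi^{-1}(\pi(x))$.
\end{proof}

\begin{corollary}[Hex and planar connection games]\label{cor-planar}
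Let $d\geq 3$. Every finite passable game over $\NC_n$ is the value of
an $n$-terminal region of degree $d$ if and only if $d\geq n$. In
particular, every finite passable game over $\NC_3$ is the value of a
3-terminal Hex position.
\end{corollary}

\begin{proof}
If $d\geq n$, apply Lemma~\ref{lem-one-cell} to the identity map and a
single cell wired to all terminals.

For the converse, we use Selinger's argument. Let $n\geq 2$, and let
$P$ have degree $d$ and value $\{\top\mid\bot\}$. Moving first, White
can force $\bot$, say by starting in the cell $c$. Moving first, Black
can force $\top$, and she can still do so if $c$ is given to her in
advance. Playing the two strategies against each other on the remaining
cells gives a set $x$ with $P(x)=\bot$ and $P(x\cup\{c\})=\top$.
Painting $c$ black merges at most $d$ components, so $n\leq d$.
\end{proof}

For example, the game $\{a,\{\top\mid b\}\mid\{a\mid\bot\},b\}$, for
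which no realization was known in \cite[Section~11.2]{S}, is the value
of a Hex position. By Lemma~\ref{lem-one-cell}, all finite passable
games are also realized over any quotient of $\NC_3$, such as the
outcome poset of a fork \cite[Section~2]{S}.

A \emph{vertex Shannon game} with $n$ terminals is played on a finite
graph with $n$ distinguished black vertices. The other vertices are the
cells, and the outcome is the partition of the terminals by black
paths. It lies in the poset $\Pi_n$ of all partitions of
$\{1,\ldots,n\}$.

\begin{corollary}[Vertex Shannon games]\label{cor-shannon}
Every finite passable game over $\Pi_n$ is the value of a vertex
Shannon game with $n$ terminals.
\end{corollary}

\begin{proof}
Arrange $n^2$ terminals in $n$ consecutive groups, each labelled
$1,\ldots,n$. Let $\varphi:\NC_{n^2}\to\Pi_n$ be the map that results
from identifying terminals with equal labels. It is monotone. It is
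surjective, because each block of a partition can be drawn within a
group of its own. A single cell wired to the first group has outcomes
$\top$ and $\bot$ under $\varphi$. So Lemma~\ref{lem-one-cell} gives a
region $P$ such that $\varphi\circ P$ has the required value. Form a
graph on the cells of $P$ and the $n$ labels, in which two vertices are
adjacent if some black component of the unpainted region touches both.
Its payoff function is $\varphi\circ P$.
\end{proof}

Finally, we obtain a form of the fundamental theorem for finite games
over an arbitrary poset.

\begin{corollary}[Arbitrary posets]\label{cor-posets}
The following are equivalent for a poset $A$:
\begin{enumerate}
\item[(a)] Any two atoms have a common upper bound and a common lower
  bound.
\item[(b)] Every finite passable game over $A$ is equivalent to a
  monotone game.
\item[(c)] Every finite passable game over $A$ is equivalent to
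  $\sem{\varphi\circ P}$ for some $n$, some $n$-terminal Hex position
  $P$, and some monotone $\varphi:\NC_n\to A$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (a). The atoms of a finite game lie in a finite subposet $B$
with top and bottom elements. Choose $n\geq 3$ with
$\binom n2\geq|B|$. Let $\varphi:\NC_n\to B$ send $\bot$ to the bottom,
map the partitions $\pair{ij}$ onto $B$ in any way, and send all other
partitions to the top. Then $\varphi$ is monotone and surjective.
Lemma~\ref{lem-one-cell}, applied to a cell wired to three terminals,
gives (c). Clearly (c) implies (b).

Assume (b), and let $a,b\in A$. The game $G=\{a,b\mid a\}$ is passable
because $a\leq G$. Let $M$ be an equivalent monotone game. Following
left options from $M$, we reach an atom $t$ with $M\leq t$. Then
$a,b\tri G\leq t$, so $a,b\leq t$. The dual argument gives a lower
bound.
\end{proof}

\section{Implementing Choices}\label{sec-choices}

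\subsection{Choices}

\begin{definition}[Choice]
A \emph{choice} on $k$ terminals is a finite expression $E$ built from
elements of $\NC_k$ and the formal symbols $\vee$ and $\wedge$. For
monotone $f:\NC_k\to\{0,1\}$, let $E(f)$ be the truth value obtained by
replacing each $\sigma$ in $E$ by $f(\sigma)$. We identify two choices
if they agree on all such $f$.
\end{definition}

We think of a choice as a game in which Black resolves each $\vee$ and
White resolves each $\wedge$. These symbols never denote the lattice
operations of $\NC_k$.

\begin{definition}[Implementation]
A $k$-terminal region $R$ \emph{implements $E$ up to $N$} if the
following holds for every set $Y$ of at most $N$ further cells and
every monotone $F:\NC_k\times 2^Y\to\{0,1\}$. The game played on $R$
and $Y$, with winning condition $(x,y)\mapsto F(R(x),y)$, has the same
winner as the game played on $Y$ alone, with winning condition
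$y\mapsto E(F(-,y))$. A choice is \emph{implementable} if for every
$N$, some Hex position implements it up to $N$.
\end{definition}

Informally, $R$ behaves as if the choice were made after all other play
has ended. The purpose of this section is to prove the following.

\begin{theorem}\label{thm-choices}
Every choice is implementable.
\end{theorem}

We begin with two closure properties. Let $T$ be a region with cells of
degrees $k_1,\ldots,k_m$, listed in any order, and let $E_i$ be a
choice on $k_i$ terminals. Define the choice $T[E_1,\ldots,E_m]$ by
\[
 f\mapsto E_1\bigl(\sigma_1\mapsto\cdots
   E_m(\sigma_m\mapsto f(T[\sigma_1,\ldots,\sigma_m]))\cdots\bigr).
\]
Thus $E_1,\ldots,E_m$ are resolved in this order, each with knowledge
of the earlier results.

\begin{lemma}[Composition]\label{lem-composition}
If $E_1,\ldots,E_m$ are implementable, then so is $T[E_1,\ldots,E_m]$.
\end{lemma}

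\begin{proof}
Given $N$, successively choose Hex positions $R_i$ that implement $E_i$
up to $N+|R_1|+\cdots+|R_{i-1}|$, and substitute them into $T$. The
result has degree~3. In a game with at most $N$ further cells, we can
replace $R_m$ by $E_m$ without changing the winner, by counting the
cells of $R_1,\ldots,R_{m-1}$ among the further cells. The new winning
condition is again monotone. Now replace $R_{m-1},\ldots,R_1$ in the
same way.
\end{proof}

\begin{lemma}[Duality]\label{lem-duality}
If $E$ is implementable, then so is the choice obtained by exchanging
$\vee$ with $\wedge$ and replacing each partition by its Kreweras
complement.
\end{lemma}

\begin{proof}
Reverse the colors of the implementing region, and exchange the players
in the definition of implementation.
\end{proof}

\subsection{Switches}

Consider three terminals $p,l,r$. We call $\pair{pl}\vee\pair{pr}$ a
\emph{black switch} and $\pair{pl}\wedge\pair{pr}$ a \emph{white
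switch}, both with \emph{pole} $p$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.2,yscale=0.9,
  cell/.style={circle,draw,inner sep=2pt},
  wire/.style={rectangle,fill=black,text=white,minimum size=14pt}]
\node[wire] (p) at (0,0) {$p$};
\node[cell] (c1) at (1,1) {1};
\node[cell] (c2) at (1,0) {2};
\node[cell] (c3) at (1,-1) {3};
\node[wire] (l) at (2,0.7) {$l$};
\node[wire] (q) at (2,-0.5) {$q$};
\node[cell] (c4) at (3,0.1) {4};
\node[cell] (c5) at (3,-1) {5};
\node[wire] (s) at (4,-0.5) {$s$};
\node[cell] (c6) at (5,-0.5) {6};
\node[wire] (r) at (6,-0.5) {$r$};
\draw[thick] (p)--(c1)--(l) (p)--(c2)--(l) (c2)--(q) (p)--(c3)--(q)
  (l)--(c4)--(s) (q)--(c4) (q)--(c5)--(s) (s)--(c6)--(r);
\end{tikzpicture}
\caption{A unit. Circles are cells, and squares are black nodes. The
terminals $p,l,r$ lie on the outer face.}
\label{fig-unit}
\end{figure}

\begin{lemma}[Switches]\label{lem-switch}
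Black and white switches are implementable.
\end{lemma}

\begin{proof}
The dual of a black switch is a white switch, so by
Lemma~\ref{lem-duality} it suffices to treat the former. A \emph{unit}
is the region of Figure~\ref{fig-unit}. Its six cells are attached to
the following nodes:
\[
 1: p,l;\qquad 2: p,l,q;\qquad 3: p,q;\qquad
 4: l,q,s;\qquad 5: q,s;\qquad 6: s,r.
\]
Given $N$, take nodes $p_0,\ldots,p_{N+2}$ in a row and one more node
$r$. For $1\leq j\leq N+2$, insert a unit $U_j$ whose terminals $p,l,r$
are $p_{j-1},p_j,r$. The units form a fan around $r$, so the result is
a Hex position $R$ with terminals $p=p_0$, $l=p_{N+2}$, and $r$. Let
$Y$ and $F$ be as in the definition of implementation. We show that
whoever wins on $Y$, with the condition
$F(\pair{pl},y)\vee F(\pair{pr},y)$, also wins on $R$ and $Y$ together.

\smallskip\noindent\emph{Suppose White wins on $Y$.} He follows his
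strategy there, and in each unit he secures one cell from each of the
pairs $\{1,3\}$, $\{2,5\}$, $\{4,6\}$. Then the unit does not connect
its terminals $l$ and $r$. Indeed, such a connection needs cell~6 to be
black. Then 4 is white, so it needs cell~5. Then 2 is white, so it
needs both 1 and 3, which is impossible.

It follows that $U_j$ joins $p_{j-1}$ to at most one of $p_j$ and $r$,
and makes no other connection. Direct each such connection away from
$p_{j-1}$. Every node has out-degree at most one, so distinct nodes of
out-degree zero lie in distinct components. Hence $R$ does not connect
$l$ to $r$. Its outcome is therefore at most $\pair{pl}$ or at most
$\pair{pr}$, and White wins.

\smallskip\noindent\emph{Suppose Black wins on $Y$.} She keeps the
position on $Y$ winning for her with White to move. If she starts, she
begins with her winning move there. In each unit she maintains a
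\emph{guard}, which is a pair of cells such that a black stone on
either one connects the unit's terminals $p$ and $l$. Initially the
guard is $\{1,2\}$. She answers each move by the first rule that
applies:
\begin{enumerate}
\item If White plays 1 or 2 in an empty unit, she plays 4 there. This
  joins $l$, $q$, and $s$. The two remaining cells among $1,2,3$ become
  the new guard.
\item If White plays in a guard, she takes its other cell.
\item If White plays in $Y$, she replies in $Y$ according to her
  strategy.
\item If White plays elsewhere in a unit, we call that unit
  \emph{spoiled}, and she plays any empty cell of $Y$.
\end{enumerate}
She continues until she is first asked to move in $Y$ and finds it
full. Rule~4 can be carried out at most $N$ times. This moment must
therefore arrive, because she never plays a cell~6, and each white move
in one of these $N+2$ cells invokes rule~4. When it arrives, at most
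$N+1$ units are spoiled. Let $U_j$ be an unspoiled unit.

Now it is Black's turn, every guard is empty or contains a black stone,
and the coloring $y$ of $Y$ satisfies $F(\pair{pl},y)=1$ or
$F(\pair{pr},y)=1$. In the first case, she secures a cell of every
guard and so connects $p$ to $l$. In the second case, she plays cell~6
of $U_j$, and uses the guards of $U_1,\ldots,U_{j-1}$ to connect $p$ to
$p_{j-1}$. If $U_j$ was empty, the pairs $\{2,3\}$ and $\{4,5\}$
connect $p_{j-1}$ to $r$. Otherwise rule~1 was applied in $U_j$, so its
cell~4 is black, and its guard connects $p_{j-1}$ to $r$. In each case
Black wins.
\end{proof}

\subsection{Circuits and Crossings}

A \emph{circuit} is a region made of non-crossing wires that run
downward, from \emph{input} terminals at the top to \emph{output}
terminals at the bottom. Its cells have degree~3 and are called
\emph{gates}. There are four kinds, and each is filled with a switch:
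\begin{itemize}
\item An \emph{and} gate or an \emph{or} gate has two incoming wires
  and one outgoing wire, which is the pole. The switch is white for an
  and gate and black for an or gate.
\item A \emph{copy} gate or a \emph{guess} gate has two outgoing wires
  and one incoming wire, which is the pole. The switch is black.
\end{itemize}
The guess gates are set first, followed by the other gates from bottom
to top. By Lemmas~\ref{lem-composition} and~\ref{lem-switch}, every
circuit defines an implementable choice.

Once the guesses are set, we can also evaluate a circuit on Boolean
inputs. And, or, and copy gates have their usual meaning. A guess gate
sends its incoming value along the selected wire and sends $0$ along
the other one.

\begin{lemma}[Tracing]\label{lem-tracing}
A circuit never connects two inputs or two outputs. Moreover, once the
guesses are set, the following hold:
\begin{enumerate}
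\item[(a)] If an output has value $1$ when a certain input is $1$ and
  all others are $0$, Black can force it to be connected to that input.
\item[(b)] Suppose that for each output, we are given an assignment to
  the inputs under which that output has value $0$. Then White can
  ensure, for all outputs simultaneously, that no output is connected
  to an input that has value $1$ in its assignment.
\end{enumerate}
\end{lemma}

\begin{proof}
Each setting of a gate joins one incoming wire to one outgoing wire.
The resulting components are therefore disjoint downward paths, which
proves the first claim. Trace the path upward from an output. Because
of the order in which the gates are set, the players know whether the
trace reaches an and, or, or copy gate by the time that gate is set.

For (a), Black keeps the trace on wires of value $1$. At an or gate she
selects such a wire, and at a copy gate she lets the trace through. At
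an and gate, both incoming wires have value $1$. At a guess gate, an
outgoing wire of value $1$ is the selected one. So the trace ends at
the only input of value $1$.

For (b), White keeps each trace on wires that have value $0$ under its
own assignment. At most one trace reaches a given and gate, and he
selects an incoming wire of value $0$ for that trace. At any other
gate, the trace either stops or continues on a wire of value $0$.
\end{proof}

\begin{lemma}[Crossing]\label{lem-crossing}
Let $\alpha,\beta,\rho,\lambda$ be four terminals in this cyclic order.
Then $\pair{\alpha\rho}\vee\pair{\beta\lambda}$ is implementable.
\end{lemma}

\begin{proof}
We describe circuits by listing the wires from left to right at
successive heights. Each step copies some wires and applies gates to
single or adjacent wires, so there are no crossings. First consider the
\emph{pass} circuit
\[
 (\xi,\eta)\;\to\;(g,\,h,\,\eta)\;\to\;(g,\;g\vee h,\;h\vee\eta)
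 \;\to\;\bigl(g,\;(g\vee h)\wedge(h\vee\eta)\bigr),
\]
where $g,h$ come from a guess gate on $\xi$. Thus $g\vee h=\xi$ and
$g\wedge h=0$. It has two properties:
\begin{enumerate}
\item[(i)] If the second output is $1$, then $\xi=1$ and the first
  output is at most $\eta$.
\item[(ii)] If $\xi=1$, the guess can be set so that the outputs are
  $(\eta,1)$.
\end{enumerate}
For (i), note that $g=1$ implies $h=0$ and hence $\eta=1$. For (ii),
select $g$ if $\eta=1$ and $h$ otherwise. Now consider the circuit
\begin{align*}
 (\alpha,\beta)&\;\to\;(\alpha,\;\alpha\vee\beta,\;\beta)
   \;\to\;(\alpha,\,a,\,b,\,\beta)
   \;\to\;(\alpha\vee a,\;a,\;b,\;b\vee\beta)\\
 &\;\to\;(a',\,s,\,t,\,b')\;\to\;(a',\;s\wedge t,\;b')
   \;\to\;(a'\wedge s\wedge t,\;s\wedge t\wedge b')=(\lambda,\rho).
\end{align*}
Here $a,b$ come from a guess gate on $\alpha\vee\beta$. The pair
$(a',s)$ comes from the pass circuit on $(\alpha\vee a,a)$, and
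$(t,b')$ comes from its mirror image on $(b,b\vee\beta)$. The whole
circuit is symmetric under reflection.

Take the input $(\alpha,\beta)=(0,1)$, and let the first guess select
$a$. Then $a=\alpha\vee a=b\vee\beta=1$. By (ii), the other two guesses
can be set so that $a'=s=t=1$, and so $\lambda=1$. By
Lemma~\ref{lem-tracing}(a), Black can force an outcome of at least
$\pair{\beta\lambda}$. By symmetry, she can instead force at least
$\pair{\alpha\rho}$.

Conversely, consider any setting of the guesses. By symmetry, assume
that $a$ is selected, so that $b=0$ on every input. By (i), $t=1$
implies $\beta=1$ and $b'=0$. Hence $\rho=0$ on the input $(1,1)$, and
$\lambda=0$ on the input $(1,0)$. By Lemma~\ref{lem-tracing}, White can
force an outcome of at most $\pair{\beta\lambda}$. So the circuit
defines the choice $\pair{\alpha\rho}\vee\pair{\beta\lambda}$.
\end{proof}

\subsection{Arbitrary Choices}

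A crossing lets either of two wires pass, but not both. We now use the
second feature as well as the first: to make wirings mutually
exclusive, we deliberately make them cross.

\begin{lemma}[Selection]\label{lem-selection}
For every non-empty $\Sigma\subseteq\NC_k$, the choices
$\bigvee_{\sigma\in\Sigma}\sigma$ and
$\bigwedge_{\sigma\in\Sigma}\sigma$ are implementable.
\end{lemma}

\begin{proof}
By duality, it suffices to treat the first. Draw each $\sigma\in\Sigma$
as a system of disjoint arcs in the disc, by joining consecutive
terminals of each block. We can arrange that any two arcs from
different systems cross. Indeed, for each such pair of arcs, reserve
two short crossing segments, in a small disc of their own. For each
system, there is a homeomorphism of the disc, fixing the boundary, that
carries disjoint short pieces of its arcs onto the segments reserved
for them. After applying these homeomorphisms, a small perturbation
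puts all arcs in general position and keeps the crossings just created.

Make the arcs and terminals black. At each crossing point, put a cell
of degree~4 filled with the choice of Lemma~\ref{lem-crossing}. By
Lemma~\ref{lem-composition}, we get an implementable choice, in which
Black decides at each crossing which of the two arcs passes. Call an
arc \emph{intact} if it passes at all of its crossings. The other arcs
only contribute dead ends, so the outcome is generated by the intact
arcs. Black can keep all arcs of any one system intact. On the other
hand, two arcs from different systems are never both intact, so the
outcome is always at most some $\sigma\in\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-choices}]
By distributivity, a choice on $k$ terminals can be written as
$E_1\vee\cdots\vee E_m$, where each $E_i$ is a conjunction of
partitions. Construct a region $T$ with a cell $c_0$ of degree $k(m+1)$
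and cells $c_1,\ldots,c_m$ of degree $k$ in a row below it. A bundle of
$k$ parallel wires runs from the terminals to the top of $c_0$, and
another such bundle runs from the bottom of $c_0$ to each $c_i$. Let
$\tau_i$ be the non-crossing partition that joins the top bundle to the
$i$th bottom bundle, wire by wire, and leaves the other ports isolated.
Then $T[\tau_i,\sigma_1,\ldots,\sigma_m]=\sigma_i$, and so
\[
 T[\tau_1\vee\cdots\vee\tau_m,\;E_1,\ldots,E_m]=E_1\vee\cdots\vee E_m.
\]
This is implementable by Lemmas~\ref{lem-selection}
and~\ref{lem-composition}.
\end{proof}

\section{Proof of the Realization Theorem}\label{sec-proof}

Theorem~\ref{thm-choices} lets the players choose among wirings of a
disc. The next lemma extends this to wirings that wind around a fixed
set of cells.

\begin{lemma}[Common frame]\label{lem-frame}
Let $T_1,\ldots,T_m$ be $n$-terminal regions whose cells are indexed by
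the same set $C$, each cell having the same degree in all of them. Then
there are an $n$-terminal region $T$ with these cells and one more cell
$*$, and partitions $\sigma_1,\ldots,\sigma_m$ of the ports of $*$,
such that $T$ with $\sigma_i$ in the cell $*$ has the same outcome as
$T_i$, for every way of filling the cells in $C$.
\end{lemma}

\begin{proof}
After applying orientation-preserving homeomorphisms, we may assume
that the terminals, cells, and numbered ports are in the same places in
all $T_i$. Choose disjoint arcs, one from a white point on each cell to
a white point on the outer boundary, transverse to the color boundaries
of every $T_i$. Each arc meets the black part of $T_i$ in finitely many
intervals. By adding small black islands, which affect no outcome, we
can make the number of intervals on each arc independent of $i$. After
a further deformation, all $T_i$ agree on a thin neighborhood of the
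union of the outer boundary, the cells, and the arcs. The complement of
this neighborhood is a disc, which we take as the cell $*$. On this
disc, $T_i$ is a region without cells, and we let $\sigma_i$ be its
outcome.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $P$ have degree $d$, and let $x,y$ be sets of its cells. Paint the
cells of $x\cap y$ black and the cells outside $x$ white. This leaves a
region $T$ with $|x\setminus y|$ cells such that $T^\bullet=P(x)$ and
$T^\circ=P(x\cap y)\leq P(y)$. Hence $\varphi\circ P$ is
$d$-admissible.

Conversely, let $(X,\pi)$ be $d$-admissible. For $x,y\subseteq X$, take
a region as in the definition of admissibility, and index its cells by
distinct elements of $x\setminus y$. Add isolated cells for the other
elements of $X$, and add dead-end ports until every cell has degree
exactly $d$. The resulting region $T_{x,y}$ has cells $X$, and for all
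$u\subseteq X$,
\[
 x\subseteq u\implies\pi(x)\leq\varphi(T_{x,y}(u)),\qquad
 u\subseteq y\implies\varphi(T_{x,y}(u))\leq\pi(y).
\]
Therefore every monotone $f:A\to\{0,1\}$ satisfies
\begin{equation}\label{eq-dispute}
 \bigvee_{x\subseteq X}\;\bigwedge_{y\subseteq X}
   f\bigl(\varphi(T_{x,y}(u))\bigr)=f(\pi(u)).
\end{equation}
Indeed, if the right-hand side is $1$, take $x=u$, and if it is $0$,
take $y=u$.

Lemma~\ref{lem-frame} gives a common frame $T$ for the regions
$T_{x,y}$, with partitions $\sigma_{x,y}$. By
Theorem~\ref{thm-choices}, some Hex position $R$ implements
$\bigvee_x\bigwedge_y\sigma_{x,y}$ up to $2|X|$. Substitute $R$ for the
cell $*$ of $T$, and call the result $P$. It has degree $d$, because
$d\geq 3$.

Let $X'$ be a disjoint copy of $X$, and let
$H:A\times 2^{X'}\to\{0,1\}$ be monotone. Consider the game on $P$ and
$X'$ with winning condition $(v,u')\mapsto H(\varphi(P(v)),u')$. It has
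$2|X|$ cells outside $R$. By the choice of $R$ and by
\eqref{eq-dispute}, it has the same winner as the game on $X$ and $X'$
with winning condition $(u,u')\mapsto H(\pi(u),u')$.

First let $H(a,u')=1$ if and only if $\pi(X'\setminus u')\leq a$. Since
$\sem{\pi}\leq\sem{\pi}$, Black wins the latter game moving second, by
Lemma~\ref{lem-copycat}(b). So she also wins the former, and the same
lemma gives $\sem{\pi}\leq\sem{\varphi\circ P}$. Next let $H(a,u')=0$
if and only if $a\leq\pi(X'\setminus u')$. The same argument for White,
using Lemma~\ref{lem-copycat}(c), gives
$\sem{\varphi\circ P}\leq\sem{\pi}$.
\end{proof}

\section{Application: Equivalence of Hex Positions}\label{sec-contexts}

Selinger \cite[Section~11.1]{S} raised the possibility that two Hex
positions of different value might nevertheless be interchangeable,
because the context needed to tell them apart does not exist in Hex. We
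show that this does not happen for $n$-terminal regions, provided that
no terminals are required to be board edges. This holds for all $n$,
even though not all values are realizable when $n\geq 4$.

A \emph{Hex context} is a 2-terminal region $K$ with one distinguished
cell of degree $n$, all other cells having degree at most~3. We write
$K[P]$ for the result of substituting an $n$-terminal region $P$ for
that cell. Black wins $K[P]$ by connecting its two terminals. If $P$ is
a Hex position, then $K[P]$ is a position on a whole Hex board.

\begin{theorem}\label{thm-contexts}
Let $P$ and $Q$ be $n$-terminal regions. Then $\sem{P}\leq\sem{Q}$ if
and only if for every Hex context $K$, a second-player win for Black in
$K[P]$ implies a second-player win for Black in $K[Q]$. In particular,
$K[P]$ and $K[Q]$ have the same winner for all $K$ if and only if $P$
and $Q$ have the same value.
\end{theorem}

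\begin{proof}
The left-to-right implication holds because contexts respect the order.
For the converse, we build one context $K$. Let $Y$ be a copy of the
set of cells of $P$. A \emph{test} is a 2-terminal region with a cell
$h$ of degree $n$ and a cell of degree~2 for each element of $Y$. To
each $z\subseteq Y$ we associate the following tests, in which all
ports not mentioned are dead ends:
\begin{itemize}
\item the test whose two terminals are joined directly;
\item for each $c\in z$, a test whose terminals are wired to the two
  ports of $c$;
\item for each $i\neq j$ in a common block of $P(Y\setminus z)$, a test
  whose terminals are wired to ports $i$ and $j$ of $h$.
\end{itemize}
Suppose that $h$ is filled with $\tau\in\NC_n$ and that $y\subseteq Y$
is the set of black cells. All tests for $z$ connect their terminals if
and only if $z\subseteq y$ and $P(Y\setminus z)\leq\tau$. By
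monotonicity, such a $z$ exists if and only if
$P(Y\setminus y)\leq\tau$.

Put all tests in a common frame by Lemma~\ref{lem-frame}. Consider the
choice in which Black picks $z$ and White picks a test for $z$, and
fill the cell $*$ with a Hex position that implements it up to
$2|P|+|Q|$. The result is a Hex context $K$ with distinguished cell
$h$. The game $K[Q]$ has the same winner as the game on $Y$ and $Q$
with winning condition $P(Y\setminus y)\leq Q(x)$. By
Lemma~\ref{lem-copycat}(b), Black wins it moving second if and only if
$\sem{P}\leq\sem{Q}$. For the same reason, she wins $K[P]$ moving
second. This proves the converse.
\end{proof}

\section{Conclusion and Future Work}\label{sec-conclusion}

We showed that passability is the only restriction on the finite values
of 3-terminal Hex positions, of planar connection games, and of vertex
Shannon games, and we determined the degree that the cells must have in
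order to realize all values with $n$ terminals.

For Hex positions with four or more terminals,
Theorem~\ref{thm-main} gives an exact criterion, but it asks for the
existence of an admissible payoff function. We do not know how to read
this off from the canonical form of a game, or whether the realizable
values form a decidable set. Our positions are also very large, since
each switch is made longer than all earlier ones together. It would be
interesting to know whether a 3-terminal value can always be realized
with a number of cells that is polynomial in the size of its canonical
form. Finally, Theorem~\ref{thm-contexts} does not cover regions in
which some terminals are board edges, where global decisiveness
\cite[Section~9.2]{S} makes additional positions equivalent.

\end{document}
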